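\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A Sharp Risk Bound at Every Signal in Concave Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the risk of the least squares estimator in univariate concave regression, up to universal constants, for every concave signal, every design and every level of Gaussian noise. The risk is the average over the design points of the squared local modulus of continuity. The upper bound holds at each design point separately and requires only independent errors of bounded variance. For equally spaced points the answer is an explicit function of the second differences of the signal. It sharpens the $n^{-4/5}$ bound of \citet{C16}, and it shows that over $L_2$ balls the worst case risk is of order $n^{-4/5}(\log n)^{4/5}$. The upper bound extends to misspecified models as an oracle inequality with leading constant one.
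\end{abstract}

\section{Introduction}

Let $x_1<\dots<x_n$ be real design points, $n\ge3$, and suppose that we observe
\[
y_i=\theta^*_i+z_i,\qquad 1\le i\le n,
\]
where $\theta_i^*=f(x_i)$ for an unknown concave function $f$. Throughout, the errors $z_i$ are independent, with mean zero and variance at most $\sigma^2$. By \emph{Gaussian noise} we mean the special case $z\sim N(0,\sigma^2I)$. For $v\in\R^n$ and $1<i<n$ write
\[
\kappa_i(v)=\frac{v_{i+1}-v_i}{x_{i+1}-x_i}-\frac{v_i-v_{i-1}}{x_i-x_{i-1}}.
\]
The possible signals form the cone $K=\{\theta:\kappa_i(\theta)\le0\text{ for all }i\}$. The least squares estimator (LSE) is the Euclidean projection $\hat\theta=\Pi_Ky$, and its risk is
\[
R(\hat\theta,\theta^*)=\frac1n\E\|\hat\theta-\theta^*\|^2 .
\]

The estimator goes back to \citet{H54}, and \citet{HP76} proved its consistency. Its behaviour at a point was studied by \citet{GJW01} for smooth curved signals and by \citet{CW16} for linear ones. \citet{DFJ04} obtained rates in the supremum norm under H\"older conditions.

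To describe the known global bounds, let $L$ be the subspace of affine sequences and put
\[
W_p(\theta)=\min_{\ell\in L}\Big(\frac1n\sum_i|\theta_i-\ell_i|^p\Big)^{1/p},
\]
with the usual meaning for $p=\infty$. For equally spaced points, Gaussian noise and large $n$, \citet{GS15} bounded the risk by a multiple of $\log(en)\,\sigma^{8/5}\max\{1,W_2(\theta^*)\}^{2/5}n^{-4/5}$, and suggested that the logarithm might be unnecessary. \citet{C16} removed it at the price of a stronger norm. He proved
\begin{equation}\label{eq:old}
R(\hat\theta,\theta^*)\le C\sigma^{8/5}(V+\sigma)^{2/5}n^{-4/5}+2\sigma^2/n,
\end{equation}
where $V\ge W_\infty(\theta^*)$ is the range of the residual of $\theta^*$ from its projection onto $L$. \citet{B18} showed that piecewise affine signals are estimated at a nearly parametric rate for every design, and that for some designs the worst case rate is only $n^{-2/3}$. For random designs, heavy tailed errors were treated by \citet{HW18} under an $L_{2,1}$ moment condition and by \citet{KP22} under three moments, with logarithmic factors in the rates.

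These results leave open what the risk is at a given signal and design. \citet{C14} expressed the Gaussian risk of any convex constrained LSE through a localized Gaussian width, which then has to be evaluated. For isotonic regression, an explicit rate at every signal was recently given by \citet{S26}; see also \citet{Z02} and \citet{Ca11}. The goal of this paper is to answer the question for concave regression.

Section~\ref{sec:main} states the main result, draws its consequences and outlines the argument. Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:mis} treats signals that are not concave. The letters $c,C$ denote positive universal constants that may change from line to line, and $\asymp$ denotes equality up to such constants.

\section{Main Result}\label{sec:main}

For $\theta^*\in K$ and $r>0$ let $\B(r)=\{g\in K:\|g-\theta^*\|\le r\}$, and define
\[
\omega_i(r)=\max_{g\in\B(r)}|g_i-\theta^*_i|,\qquad \Omega(\theta^*)=\sum_{i=1}^n\omega_i(\sigma)^2 .
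\]
The deterministic number $\omega_i(r)$ is the fixed design version of the local modulus of continuity of \citet{CL15}.

\begin{theorem}\label{thm:main}
Fix any design, any $\sigma>0$ and any $\theta^*\in K$.
\begin{enumerate}
\item[(i)] For every $i$,
\[
\E(\hat\theta_i-\theta^*_i)^2\le C\,\omega_i(\sigma)^2 .
\]
In particular $R(\hat\theta,\theta^*)\le C\,\Omega(\theta^*)/n$.
\item[(ii)] Under Gaussian noise,
\[
R(\hat\theta,\theta^*)\asymp\frac1n\sum_{i=1}^n\Var(\hat\theta_i)\asymp\frac{\Omega(\theta^*)}{n}.
\]
Also, for each $s>0$, we have $\|\hat\theta-\theta^*\|^2\le C\,\Omega(\theta^*)+4\sigma^2s$ with probability at least $1-e^{-s}$.
\end{enumerate}
\end{theorem}

By part (ii), no bound on the Gaussian risk can improve on part (i) by more than a universal factor, at any signal or design. The two parts together show that every bound on the Gaussian risk, including those quoted above, remains true up to a constant for independent errors of variance at most $\sigma^2$.

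Part (i) is also an optimality property. Under Gaussian noise, Le Cam's two point bound shows that every estimator of the $i$th coordinate has mean squared error at least $c\,\omega_i(\sigma)^2$, either at $\theta^*$ or at the vector attaining $\omega_i(\sigma)$. \citet{CL15} introduced this benchmark and constructed a special estimator that attains it. Theorem~\ref{thm:main} shows that the LSE attains it at all design points.

For equally spaced points the modulus can be computed. Put $\delta_i(k)=2\theta^*_i-\theta^*_{i-k}-\theta^*_{i+k}$ and
\[
k_i=\min\big\{k\ge1:\ k\ge\min(i,n+1-i)\ \text{ or }\ \sqrt k\,\delta_i(k)>\sigma\big\}.
\]

\begin{theorem}\label{thm:equi}
Let $x_i=i/n$ and $\theta^*\in K$. Then $\omega_i(\sigma)^2\asymp\sigma^2/k_i$ for every $i$. Under Gaussian noise,
\[
\E(\hat\theta_i-\theta_i^*)^2\asymp\frac{\sigma^2}{k_i}\quad\text{for every }i,\qquad\text{and so}\qquad R(\hat\theta,\theta^*)\asymp\frac{\sigma^2}{n}\sum_{i=1}^n\frac1{k_i}.
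\]
\end{theorem}

\begin{corollary}\label{cor}
Let $x_i=i/n$ and let the noise be Gaussian.
\begin{enumerate}
\item[(a)] Let $W>0$ and suppose that $q:=n^{1/5}(W/\sigma)^{2/5}\le n$. With constants depending only on $p$,
\[
\sup_{\theta^*\in K:\,W_p(\theta^*)\le W}R(\hat\theta,\theta^*)\asymp\frac{\sigma^2}{n}\times
\begin{cases}\log(en)+q,&2<p\le\infty,\\ \log(en)+q\,\log^{4/5}(en/q),&p=2.\end{cases}
\]
\item[(b)] Let $f$ be a bounded concave function on $[0,1]$, let $f''$ be its almost everywhere second derivative, and let $\theta^*_i=f(i/n)$. For fixed $\sigma$, both the lower and the upper limit of $n^{4/5}R(\hat\theta,\theta^*)$ are
\[
\asymp\sigma^{8/5}\int_0^1|f''(t)|^{2/5}\,dt .
\]
\end{enumerate}
The upper bounds hold for all errors allowed in Section 1.
\end{corollary}

For $q>n$ the supremum in (a) is of order $\sigma^2$, by the case $q=n$ and the bound $\|\hat\theta-\theta^*\|\le\|z\|$. So for every $p>2$ and every $\theta^*\in K$,
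\begin{equation}\label{eq:new}
R(\hat\theta,\theta^*)\le C_p\big\{\sigma^{8/5}W_p(\theta^*)^{2/5}n^{-4/5}+\sigma^2\log(en)/n\big\}.
\end{equation}
This implies \eqref{eq:old}. It replaces $V+\sigma$ by the smaller quantity $W_p(\theta^*)$, and both of its terms are necessary. At $p=2$, with $W$ and $\sigma$ fixed, the worst case risk is of order $n^{-4/5}(\log n)^{4/5}$. Thus the logarithm of \citet{GS15} cannot be removed uniformly over their class, and its correct power is $4/5$. By (b), the risk at a fixed bounded $f$ is $o(n^{-4/5})$ exactly when $f''=0$ almost everywhere.

\begin{remark}
One may ask whether Theorem~\ref{thm:main}(i) can be reversed at each point for every design, as it can for equally spaced points. Lemma~\ref{lem:counter} in the appendix shows that it cannot, so the averaging in part (ii) is needed. Our lower bounds are proved only for Gaussian noise, and we do not identify sharp constants.
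\end{remark}

\subsection{Proof Sketch for Theorem~\ref{thm:main}}

The proof uses no metric entropy. Let $h=\hat\theta-\theta^*$. The key statement, Proposition~\ref{prop:key}, is that the positive part of $\ip h\phi$ is of order $\sigma\|\phi\|$ for every fixed vector $\phi$ made of a bounded number of convex pieces. To prove it, we correct $\phi$ into a direction in which $\hat\theta$ can be perturbed within $K$. The correction consists of residuals of straight line fits to $\phi$ over random intervals, and a maximal inequality controls these for every design.

For the upper bound we take $\phi$ to be a nearly extremal perturbation for $\omega_i(\sigma)$. It has at most two convex pieces, and a large error at $i$ forces $\ip h\phi$ to be large.

For the lower bound we cut the design into about $\Omega(\theta^*)/\sigma^2$ intervals. On each interval we find a piecewise affine contrast that separates two concave vectors near $\theta^*$. By the key proposition the LSE estimates this contrast with small bias, so the contrast has variance at least $c\sigma^2$.

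Perturbing the concave LSE is an idea of \citet{GJW01} and \citet{DFJ04}. \citet{P26} uses perturbations of minimum norm for other least squares problems. The vector $(\omega_i(r))_i$ is a localized envelope, whose importance in shape constrained regression was pointed out by \citet{HW18}.

\section{Proof of Main Result}\label{sec:proof}

An \emph{interval} $I=[a,b]$ is a set of consecutive indices, and $\|v\|_I$ is the Euclidean norm of $v$ restricted to $I$. A vector is convex on $I$ if $\kappa_i\ge0$ for $a<i<b$; concave and affine are defined likewise. Let $P_Iv$ be the least squares affine fit to $v$ on $I$, extended by zero, and let $P_I^\perp v=v\one_I-P_Iv$. The \emph{knots} of a vector on $I$ are $a$, $b$ and the interior indices with $\kappa_i\ne0$. Its \emph{cells} are the closed intervals between consecutive knots. We write $h=\hat\theta-\theta^*$ and often use
\begin{equation}\label{eq:proj}
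\ip{w-\Pi_Kw}{g-\Pi_Kw}\le0\qquad(w\in\R^n,\ g\in K).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

The following proposition is proved in Section~\ref{sec:key}.

\begin{proposition}\label{prop:key}
Let $\theta^*\in K$. Let $\phi$ be a deterministic vector that is convex on each of $k$ disjoint intervals and zero outside their union. Then
\[
\E\ip h\phi_+^2\le Ck\sigma^2\|\phi\|^2 .
\]
\end{proposition}

We also need a description of the residual of a concave fit.

\begin{lemma}\label{lem:res}
Let $J$ be an interval with at least two points, and let $\psi$ be the projection of $w\in\R^J$ onto the concave vectors on $J$. Then $w-\psi=\sum_Qr^Q$, the sum being over the cells $Q$ of $\psi$, where $r^Q$ is supported in $Q$ and has the following properties.
\begin{enumerate}
\item[(a)] If $w$ is concave on $Q$, then $r^Q=0$.
\item[(b)] If $r^Q\ne0$, it is a convex combination of vectors $P_{Q'}^\perp w$, where each $Q'$ is a nonempty interval obtained from $Q$ by deleting at most its two endpoints.
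\end{enumerate}
The same holds with ``convex'' in place of ``concave''.
\end{lemma}

\begin{proof}
Put $r=w-\psi$. The KKT conditions give $r=\sum_i\lambda_i\nabla\kappa_i$, with $\lambda_i\ge0$ and $\lambda_i=0$ at the knots. Let $r^Q$ be the part of this sum with $i$ interior to $Q$. Then $\ip{r^Q}g\le0$ if $g$ is concave on $Q$, with equality if $g$ is affine on $Q$.

The entries of $\nabla\kappa_i$ at $i-1$ and $i+1$ are positive, so $r^Q\ge0$ at the endpoints of $Q$. Hence $r^Q_j=\pi_jr_j$ for $j\in Q$, where $\pi_j=1$ in the interior and $\pi_j\in[0,1]$ at the endpoints. If $w$ is concave on $Q$, then so is $r$. In that case $\sum_Q\pi_jr_j^2=\ip{r^Q}r\le0$, which proves (a).

If $r^Q\neq0$, at least two weights are positive, because the entries of $r^Q$ sum to zero. Since $r^Q$ is orthogonal to affine vectors, $\psi$ is on $Q$ the least squares line for $w$ with weights $\pi$. Let $\ell_{ab}$ be the line through $(x_a,w_a)$ and $(x_b,w_b)$. By Cramer's rule (Jacobi's formula), the weighted least squares line is the average of the lines $\ell_{ab}$ with weights $\pi_a\pi_b(x_b-x_a)^2$. So
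\[
r^Q_j=\frac1{D(\pi)}\sum_{a<b}\pi_j\pi_a\pi_b(x_b-x_a)^2\big(w_j-\ell_{ab}(x_j)\big),\qquad D(\pi)=\sum_{a<b}\pi_a\pi_b(x_b-x_a)^2 .
\]
The terms with $j\in\{a,b\}$ vanish, so the numerator and the denominator are affine in each weight. Take independent Bernoulli variables $\epsilon_j$ with means $\pi_j$, and let $Q'=\{j:\epsilon_j=1\}$. Then $r^Q=\E[D(\epsilon)P^\perp_{Q'}w]/\E D(\epsilon)$, which is (b). The convex case follows by changing signs.
\end{proof}

The next lemma is slightly more general than part (i) of the theorem. The extra generality is used in Section~\ref{sec:mis}.

\begin{lemma}\label{lem:sparse}
Let $v$ have at most $k$ nonzero entries, and let $\omega=\max_{g\in\B(\sigma)}\ip v{g-\theta^*}$. Then $\E\ip vh_+^2\le Ck\,\omega^2$.
\end{lemma}

\begin{proof}
By convexity of $K$,
\begin{equation}\label{eq:star}
\ip v{g-\theta^*}\le\omega\max\{1,\|g-\theta^*\|/\sigma\}\qquad(g\in K).
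\end{equation}
This settles the case $\omega=0$. Otherwise put $\lambda=\sigma^2/\omega$, $w=\theta^*+\lambda v$ and $\phi=\Pi_Kw-\theta^*$. Taking $g=\theta^*$ in \eqref{eq:proj} gives $\|\phi\|^2\le\lambda\ip v\phi$. With \eqref{eq:star}, this yields $\|\phi\|\le\sigma$ and $\ip v\phi\le\omega$. Taking $g=\hat\theta$ in \eqref{eq:proj} now gives
\[
\ip vh\le\ip v\phi+\frac{\ip h\phi}{\lambda}\le\omega\Big(1+\frac{\ip h\phi}{\sigma^2}\Big).
\]
At most $2k$ cells of $\Pi_Kw$ meet the support of $v$, and $w$ is concave on all the others. By Lemma~\ref{lem:res}(a), the residual $\lambda v-\phi$ vanishes outside those $2k$ cells, and hence so does $\phi$. On each cell, $\phi$ is an affine vector minus $\theta^*$, so it is convex. Assign each shared endpoint to one cell and apply Proposition~\ref{prop:key}.
\end{proof}

For the lower bound we trap a concave vector between its chord and its two end tangents. Fix $I=[a,b]$ and $r>0$. For $g\in K$, let $\ell_g$ be the affine vector on $I$ that agrees with $g$ at $a$ and $b$. Let $c_g=g-\ell_g$ on $I$, and define
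\[
s_1(g)=\frac{(c_g)_{a+1}}{x_{a+1}-x_a},\qquad s_2(g)=\frac{(c_g)_{b-1}}{x_b-x_{b-1}},
\]
with $s_1=s_2=0$ if $a=b$. These are linear functionals of at most three coordinates, and they are nonnegative on $K$. Put $\bar s_j=\max_{\B(r)}s_j$ and, on $I$,
\[
T_g=\min\{s_1(g)(x-x_a),\,s_2(g)(x_b-x)\},\qquad T=\min\{\bar s_1(x-x_a),\,\bar s_2(x_b-x)\}.
\]
All these vectors are extended by zero outside $I$. Let $\tau=\|T\|$. Concavity gives $0\le c_g\le T_g$ for $g\in K$, and clearly $T_g\le T$ for $g\in\B(r)$.

\begin{lemma}\label{lem:tent}
There are $g,g'\in\B(2r)$ such that $g-g'$ is supported in $I$, is affine on each of at most two intervals partitioning $I$, and has norm $\min\{\tau/2,r\}$.
\end{lemma}

\begin{proof}
We may assume $\tau>0$. Let $u\in\B(r)$ be the average of a maximizer of $s_1$ and a maximizer of $s_2$. Then $T_u\ge T/2$. The vector $u-c_u$ is concave, since it replaces $u$ by its chord on $I$. The vector $u-c_u+T_u$ is also concave, since it is concave on $I$ and agrees with $u$ outside $[a+2,b-2]$. Choose $\eta\in(0,1]$ with $\eta\|T_u\|=\min\{\tau/2,r\}$, and take
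\[
g=u+\eta(T_u-c_u),\qquad g'=u-\eta c_u .
\]
Both are concave and within distance $r$ of $u$, and $g-g'=\eta T_u$.
\end{proof}

We need two more facts. First, by convexity of $K$ and by adding constants to $\theta^*$,
\begin{equation}\label{eq:omega}
r/\sqrt n\le\omega_i(r)\le r,\qquad \omega_i(r)\le\omega_i(Ar)\le A\,\omega_i(r)\quad(A\ge1).
\end{equation}
Second, under Gaussian noise, the Cauchy--Schwarz inequality applied to the likelihood ratio gives the Hammersley--Chapman--Robbins bound
\begin{equation}\label{eq:hcr}
(\E_gX-\E_{\theta^*}X)^2\le e^{\|g-\theta^*\|^2/\sigma^2}\Var_{\theta^*}(X)
\end{equation}
for any square integrable statistic $X$. Here the subscript indicates the mean of $y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Lemma~\ref{lem:sparse} with $v$ equal to plus or minus the $i$th coordinate vector. The probability bound in (ii) follows by Gaussian concentration, because $\|h\|$ is a $1$-Lipschitz function of $z$. It remains to prove that $\sum_i\Var(\hat\theta_i)\ge c\,\Omega(\theta^*)$.

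Call a unit vector $u$ a \emph{contrast} on $I$ if it is supported in $I$ and affine on each of at most two intervals partitioning $I$. Proposition~\ref{prop:key}, applied to $\pm u$, gives a universal $C_0$ such that
\begin{equation}\label{eq:bias}
|\E_g\ip{\hat\theta}u-\ip gu|\le C_0\sigma\qquad\text{for all }g\in K\text{ and all contrasts }u.
\end{equation}
Set $r=192(C_0+1)\sigma$.

Starting from the left, cut $[1,n]$ into intervals, closing the current interval $I$ as soon as $\|\omega(r)\|_I\ge r/8$. Call such an interval \emph{full}, and let $M$ be the total number of intervals. Only the last can fail to be full, and the first is full by \eqref{eq:omega}. So at least $M/2$ intervals are full, and
\begin{equation}\label{eq:count}
Mr^2/128\le\sum_i\omega_i(r)^2\le2Mr^2 .
\end{equation}

Fix a full interval $I$ and put $\beta=\max_{g\in\B(r)}\|P_I(g-\theta^*)\|$. For $g\in\B(r)$ we have, on $I$,
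\[
g-\theta^*=(\ell_g-\ell_{\theta^*})+(c_g-c_{\theta^*}),\qquad|c_g-c_{\theta^*}|\le T .
\]
Applying $P_I$ shows that $\|\ell_g-\ell_{\theta^*}\|\le\beta+\tau$. An affine vector $\ell$ on $I$ satisfies $|\ell_i|\le(P_I)_{ii}^{1/2}\|\ell\|$. Therefore $\omega_i(r)\le(P_I)_{ii}^{1/2}(\beta+\tau)+T_i$ for $i\in I$. As $P_I$ has trace at most $2$,
\[
r/8\le\|\omega(r)\|_I\le\sqrt2(\beta+\tau)+\tau\le3(\beta+\tau).
\]
Hence $\beta\ge r/48$ or $\tau\ge r/48$. In either case there are $g,g'\in\B(2r)$ and a contrast $u_I$ on $I$ with
\[
\ip{g-g'}{u_I}\ge r/96=2(C_0+1)\sigma .
\]
In the first case, take $g$ attaining $\beta$, take $g'=\theta^*$, and normalize $P_I(g-\theta^*)$. In the second, use Lemma~\ref{lem:tent} and normalize $g-g'$.

By \eqref{eq:bias}, the means of $\ip{\hat\theta}{u_I}$ under $g$ and $g'$ differ by at least $2\sigma$. One of them therefore differs from the mean under $\theta^*$ by at least $\sigma$. Since $r/\sigma$ is a universal constant, \eqref{eq:hcr} gives $\Var\ip{\hat\theta}{u_I}\ge c\sigma^2$. The vectors $u_I$ are orthonormal, so \eqref{eq:count} and \eqref{eq:omega} give
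\[
\sum_i\Var(\hat\theta_i)\ge c\sigma^2M\ge c\sum_i\omega_i(r)^2\ge c\,\Omega(\theta^*).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:key}

The probabilistic input is a maximal inequality for straight line fits. Its constant does not depend on the design.

\begin{lemma}\label{lem:max}
For every index $p$ and every deterministic $v\in\R^n$,
\[
\E\max_{Q\ni p}\ip z{P_Q^\perp v}^2\le C\sigma^2\|v\|^2,
\]
where the maximum is over all intervals containing $p$.
\end{lemma}

\begin{proof}
We may take $\sigma=1$. For an interval $Q$, let $\bar v_Q$ be the mean of $v$ on $Q$, and put
\[
S_Q(v)=\sum_{j\in Q}v_j,\qquad N_Q(v)=\sum_{j\in Q}(x_j-\bar x_Q)v_j,\qquad U_Q=\sum_{j\in Q}(x_j-\bar x_Q)^2 .
\]
Note that $U_Q$ increases with $Q$, and that
\begin{equation}\label{eq:three}
\ip z{P^\perp_Qv}=\sum_{j\in Q}z_jv_j-\frac{S_Q(z)S_Q(v)}{|Q|}-\frac{N_Q(z)N_Q(v)}{U_Q},
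\end{equation}
the last term being absent if $|Q|=1$. Call the intervals $[a,p]$ \emph{left} intervals, the intervals $[p+1,b]$ \emph{right} intervals, and both kinds \emph{one sided}. Every $Q\ni p$ is a left interval or the union of a left and a right interval. So Doob's inequality handles the first term of \eqref{eq:three}.

Below, $t,s,m$ range over powers of $2$ with integer exponent, $m\ge1$, and empty maxima are zero. Call a family $(F_t)$ of nonnegative functions on $\R^n$ \emph{good} if
\[
\E F_t(z)^2\le Ct\ \text{ for all }t,\qquad\sum_tF_t(v)^2/t\le C\|v\|^2\ \text{ for all }v .
\]
Bounding a supremum by a sum, we see that a good family satisfies
\begin{equation}\label{eq:good}
\E\sup_t\big(F_t(z)F_t(v)/t\big)^2\le C\|v\|^2 .
\end{equation}

\emph{Step 1: a Hardy inequality.} Let $u_1,u_2,\dots$ satisfy $\ip{u_j}{u_l}=t_j$ for $j\le l$, where $0=t_0<t_1<t_2<\cdots$. With $u_0=0$, the increments $u_j-u_{j-1}$ are orthogonal. Hence $\ip{u_l}v=\sum_{j\le l}\sqrt{t_j-t_{j-1}}\,\alpha_j$ with $\sum_j\alpha_j^2\le\|v\|^2$. By Cauchy--Schwarz,
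\[
\ip{u_l}v^2\le\Big(\sum_{j\le l}\frac{t_j-t_{j-1}}{\sqrt{t_j}}\Big)\sum_{j\le l}\alpha_j^2\sqrt{t_j}\le2\sqrt{t_l}\sum_{j\le l}\alpha_j^2\sqrt{t_j}.
\]
Therefore
\begin{equation}\label{eq:hardy}
\sum_t\frac1t\max_{l:\,t_l\le t}\ip{u_l}v^2\le2\sum_j\alpha_j^2\sum_{t\ge t_j}\sqrt{t_j/t}\le7\|v\|^2 .
\end{equation}
As $Y$ runs through the left intervals, or through the right intervals, this applies to the vectors $\one_Y$, with $t_j=|Y|$. It also applies to the nonzero vectors $(x-\bar x_Y)\one_Y$, with $t_j=U_Y$.

\emph{Step 2: the second term.} Let $S^\circ_t(v)=\max\{|S_Y(v)|:Y\text{ one sided},\ |Y|\le t\}$. This family is good, by Doob's inequality and \eqref{eq:hardy}. If $Q$ is one sided or contains $p$, and $t/2<|Q|\le t$, then $|S_Q|\le2S^\circ_t$. So \eqref{eq:good} gives, with the maximum over all one sided $Q$ and all $Q\ni p$,
\begin{equation}\label{eq:const}
\E\max_Q\big(S_Q(z)S_Q(v)/|Q|\big)^2\le C\|v\|^2 .
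\end{equation}

\emph{Step 3: one sided slopes.} Let $N^\circ_t(v)=\max\{|N_Y(v)|:Y\text{ one sided},\ U_Y\le t\}$. We claim that this family is good. The second condition is \eqref{eq:hardy}. For the first, fix a side, and let $Y^*$ be the largest interval on that side with $U_{Y^*}\le t$. Put $\xi=(x-\bar x_{Y^*})\one_{Y^*}$, so that $\|\xi\|^2\le t$. For $Y\subset Y^*$,
\[
N_Y(z)=\sum_{j\in Y}\xi_jz_j-S_Y(z)S_Y(\xi)/|Y| .
\]
Doob's inequality and \eqref{eq:const} prove the claim.

\emph{Step 4: two sided slopes.} Let $N^*_t(v)=\max\{|N_Q(v)|:Q\ni p,\ U_Q\le t\}$. By \eqref{eq:good}, the third term of \eqref{eq:three} is handled once we show that this family is good. Let $Q=Y^-\cup Y^+$, with $Y^-$ a left and $Y^+$ a right interval. Put $\mu=|Y^-||Y^+|/|Q|$ and $D=\bar x_{Y^+}-\bar x_{Y^-}>0$. Then
\begin{equation}\label{eq:anova}
N_Q(v)=N_{Y^-}(v)+N_{Y^+}(v)+\mu D(\bar v_{Y^+}-\bar v_{Y^-}),\qquad U_Q=U_{Y^-}+U_{Y^+}+\mu D^2 .
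\end{equation}
Write $Y_m^\pm$ for the one sided intervals of size $m$, when both exist. Write $Q_m$ for their union and $D_m$ for the corresponding value of $D$. Let $m(t)$ be the largest $m$ with $U_{Q_m}\le t$. If there is none, then $N_t^*\le N_t^\circ$, and this $t$ needs no further attention.

Otherwise let $m=m(t)$ and suppose $U_Q\le t$. Since $Q$ cannot contain $Q_{2m}$, we have $\mu\le\min\{|Y^-|,|Y^+|\}<2m$. Hence
\[
\mu|\bar v_{Y^\pm}|\le A_m(v):=\max_{Y\text{ one sided}}\min\{2m,|Y|\}\,|\bar v_Y| .
\]
Grouping the intervals $Y$ by size gives $A_m(v)^2\le16\sum_{s\ge m}(m/s)^2S^\circ_s(v)^2$. By Step 2,
\begin{equation}\label{eq:A}
\E A_m(z)^2\le Cm,\qquad\sum_mA_m(v)^2/m\le C\|v\|^2 .
\end{equation}
Next we bound $D$. If $Y^+\subset Y_m^+$, then $\bar x_{Y^+}\le\bar x_{Y_m^+}$. If $Y^+\supset Y^+_m$, then $m(\bar x_{Y^+}-\bar x_{Y^+_m})=|N_{Y^+}(\one_{Y^+_m})|$. The left side is symmetric, so
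\[
D\le d_t:=D_m+\frac1m\Big(N^\circ_t(\one_{Y^-_m})+N^\circ_t(\one_{Y^+_m})\Big).
\]
By \eqref{eq:anova}, $mD_m^2/2\le U_{Q_m}$, and $U_{Q_m}\le t$ whenever $m(t)=m$. Combining this with Step 3, applied to the vectors $\one_{Y^\pm_m}$ of squared norm $m$, we obtain for each fixed $m$
\begin{equation}\label{eq:d}
\sum_{t:\,m(t)=m}m\,d_t^2/t\le C .
\end{equation}
Now \eqref{eq:anova} gives $N^*_t(v)\le2N^\circ_t(v)+2d_tA_{m(t)}(v)$. From \eqref{eq:A} and \eqref{eq:d},
\[
\E\,d_t^2A_{m(t)}(z)^2\le Cm(t)d_t^2\le Ct
\]
and
\[
\sum_t\frac{d_t^2A_{m(t)}(v)^2}t=\sum_m\frac{A_m(v)^2}m\sum_{t:\,m(t)=m}\frac{m\,d_t^2}t\le C\|v\|^2 .
\]
So $(N_t^*)$ is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By the triangle inequality in $L^2$ and Cauchy--Schwarz, it suffices to treat $k=1$. So let $\phi$ be convex on $[a,b]$ and zero elsewhere.

On each cell $J$ of $\hat\theta$, the error $h$ is convex. Let $\psi_J$ be the projection of $\phi|_J$ onto the convex vectors on $J$, and let $r_J=\phi|_J-\psi_J$, extended by zero. Then $\ip{r_J}g\le0$ for every $g$ that is convex on $J$. In particular $\ip{r_J}h\le0$. Also $r_J\le0$ at the two endpoints of $J$, because the coordinate vector at an endpoint is convex on $J$. Define
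\[
\Delta=\phi-\sum_Jr_J .
\]
On a cell $J$, the vector $\Delta$ equals $\psi_J$ plus nonnegative multiples of the two endpoint coordinate vectors, contributed by the neighbouring cells. So $\Delta$ is convex on every cell of $\hat\theta$, and $\hat\theta-\eta\Delta\in K$ for small $\eta>0$. By \eqref{eq:proj}, $\ip{z-h}\Delta\ge0$. Therefore
\begin{equation}\label{eq:pert}
\ip h\phi\le\ip h\Delta\le\ip z\Delta=\ip z\phi-\sum_J\ip z{r_J}.
\end{equation}

Apply Lemma~\ref{lem:res} to each $r_J$. This writes $\sum_Jr_J$ as a sum of vectors $r^Q$ over the cells $Q$ of all the $\psi_J$. Each pair of consecutive indices lies in exactly one such $Q$. By part (a), $r^Q=0$ unless $Q$ contains $\{a-1,a\}$ or $\{b,b+1\}$, so at most two terms are nonzero. By part (b), each of them is a convex combination of vectors $P^\perp_{Q'}\phi$, where $Q'$ meets $E=\{a-1,a,b,b+1\}\cap[1,n]$. Thus \eqref{eq:pert} gives
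\[
\ip h\phi\le|\ip z\phi|+2\max_{p\in E}\max_{Q\ni p}|\ip z{P_Q^\perp\phi}| .
\]
The set $E$ is deterministic, so Lemma~\ref{lem:max} completes the proof.
\end{proof}

\subsection{Proofs for Equally Spaced Points}

For $0\le k<\min(i,n+1-i)$, the function $k\mapsto\delta_i(k)$ is convex, nonnegative and zero at $0$. In particular it is nondecreasing.

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
We first show that $\omega_i(\sigma)\le C\sigma/\sqrt{k_i}$. This is clear if $k_i=1$. Otherwise let $k=k_i-1$, so that $\delta_i(k)\le\sigma/\sqrt k$. After subtracting a supporting line we may assume that $\theta^*_i=0$ and $-\delta_i(k)\le\theta^*_j\le0$ for $|j-i|\le k$. Every $g\in\B(\sigma)$ then has $\|g\|_{[i-k,i+k]}\le3\sigma$. By concavity,
\[
\tfrac12(g_{i-j}+g_{i+j})\le g_i\le2g_{i+j}-g_{i+2j}\qquad(|j|\le k/2).
\]
There are at least $k_i/2$ such $j$. Averaging over them and using Cauchy--Schwarz gives $|g_i|\le C\sigma/\sqrt{k_i}$.

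For the lower bounds, fix an integer $A\ge1$, and put $k=Ak_i$ and $\alpha=A\sigma/(2\sqrt{k_i})$. We construct $g\in K$ such that
\begin{equation}\label{eq:alt}
g_i=\theta^*_i-\alpha,\qquad\|g-\theta^*\|\le\sqrt2A^{3/2}\sigma,\qquad k_i(g)\ge k_i ,
\end{equation}
where $k_i(g)$ is $k_i$ computed at the signal $g$. By symmetry assume $i\le n+1-i$.

If $k\ge i$, take $g_j=\theta^*_j-\alpha(2-j/i)_+$. This leaves $\delta_i(\cdot)$ unchanged. If $k<i$, then $\delta_i(k)\ge A\delta_i(k_i)>2\alpha$. Let $e$ be $\theta^*$ minus its chord on $[i-k,i+k]$, extended by zero. Then $e_i>\alpha$ and $0\le e\le2e_i$. Take $g=\theta^*-(\alpha/e_i)e$, which is concave and does not increase $\delta_i(\cdot)$. In both cases $g$ differs from $\theta^*$ in at most $2k$ coordinates, by at most $2\alpha$ in each. This proves \eqref{eq:alt}.

With $A=1$, \eqref{eq:alt} and \eqref{eq:omega} give $\omega_i(\sigma)\ge c\sigma/\sqrt{k_i}$. Next, by Theorem~\ref{thm:main}(i) and the first paragraph, the bias of $\hat\theta_i$ is at most $C\sigma/\sqrt{k_i}$ under both $\theta^*$ and $g$. If $A$ is a large enough universal constant, the two means of $\hat\theta_i$ differ by at least $\sigma/\sqrt{k_i}$. Then \eqref{eq:hcr} gives $\Var(\hat\theta_i)\ge c\sigma^2/k_i$.
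\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorems~\ref{thm:main} and \ref{thm:equi}, it suffices to estimate $\sum_i1/k_i$.

\emph{A bound on one block.} Split the indices $i\le(n+1)/2$ into blocks $B$, according to the power of two $m$ with $m\le i<2m$. Split the remaining indices symmetrically. A block contributes at most $m$ to the sum, so the blocks with $m<16$ contribute at most $C$.

For $m\ge16$ put $l=m/16$, and let $B^s$ be $B$ enlarged by $s$ indices on each side. Fix $\ell\in L$ and put
\[
\Gamma=\sum_{j\in B^l}\delta_j(1),\qquad\rho_B=\|\theta^*-\ell\|_{B^{3l}} .
\]
The identity $\delta_i(k)=\sum_j(k-|j-i|)_+\delta_j(1)$ gives
\[
\sum_{i\in B}\delta_i(k)\le k^2\Gamma\quad(k\le l),\qquad l^2\Gamma\le\sum_{i\in B^{2l}}\delta_i(l)\le4\sqrt{2m}\,\rho_B .
\]
If $i\in B$ and $k_i\le k\le l$, then $\sqrt k\,\delta_i(k)>\sigma$. Hence
\begin{equation}\label{eq:weak}
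\#\{i\in B:k_i\le k\}\le\min\{m,\,k^{5/2}\Gamma/\sigma\}\quad(k\le l),\qquad\Gamma\le Cm^{-3/2}\rho_B .
\end{equation}
Summing over dyadic ranges of $k_i$, we obtain
\begin{equation}\label{eq:block}
\sum_{i\in B}\frac1{k_i}\le16+Cm^{3/5}(\Gamma/\sigma)^{2/5}\le16+C(\rho_B/\sigma)^{2/5}.
\end{equation}

\emph{Upper bounds in (a).} Let $\ell$ attain $W_p(\theta^*)$. There are at most $C\log(en)$ blocks. For $p>2$, H\"older's inequality gives $\rho_B\le(2m)^{1/2-1/p}n^{1/p}W$. So the terms $(\rho_B/\sigma)^{2/5}$ are dominated by a geometric series with sum at most $C_pq$.

For $p=2$, the blocks with $m\le q$ contribute at most $Cq$, and there are at most $C\log(en/q)$ others. The enlarged blocks have bounded overlap, so $\sum_B\rho_B^2\le CnW^2$. By H\"older's inequality, the sum of $(\rho_B/\sigma)^{2/5}$ over these other blocks is at most $Cq\log^{4/5}(en/q)$.

\emph{Lower bounds in (a).} Always $k_i\le i$, so $\sum_i1/k_i\ge c\log(en)$. This suffices if $q<1$, so let $q\ge1$. For $p>2$, take $\theta^*_i=-W(i/n)^2$. Then $k_i\le\lceil n/q\rceil$, so $\sum_i1/k_i\ge q/2$.

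For $p=2$, put $\Lambda=\log(en/q)$ and $\gamma=W\sqrt{n/\Lambda}$, and take
\[
\theta^*_i=-\gamma\,(i+q)^{-1/2}.
\]
This vector is concave, and $\|\theta^*\|^2\le\gamma^2\log(1+n/q)\le nW^2$. Whenever $\delta_i(k)$ is defined, it is at least $c\gamma k^2(i+q)^{-5/2}$. Since $(\gamma/\sigma)^{2/5}=q\Lambda^{-1/5}$, it follows that $k_i\le C(i+q)\Lambda^{1/5}/q$. Thus
\[
\sum_i\frac1{k_i}\ge cq\Lambda^{-1/5}\sum_i\frac1{i+q}\ge cq\Lambda^{4/5}.
\]

\emph{Part (b).} Let $F_n(t)=n^{4/5}/k_{\lceil nt\rceil}$, so that $\int_0^1F_n=n^{-1/5}\sum_i1/k_i$. At almost every $t$, the concave function $f$ has a second order Taylor expansion. At such a point, with $i=\lceil nt\rceil$ and $k=\lceil un^{4/5}\rceil$ for a fixed $u>0$, we have $\sqrt k\,\delta_i(k)\to u^{5/2}|f''(t)|$. Hence $F_n(t)\to(|f''(t)|/\sigma)^{2/5}$.

It remains to check uniform integrability. Take $\ell=0$, so that $\rho_B\le C\sqrt m\,\|f\|_\infty$, and fix $\epsilon>0$. By \eqref{eq:block}, the blocks with $m<\epsilon n$ contribute at most $C(\|f\|_\infty/\sigma)^{2/5}\epsilon^{1/5}+o(1)$ to $\int F_n$. On the remaining blocks, \eqref{eq:weak} shows that for large $n$ and all $\lambda\ge1$ the set $\{F_n\ge\lambda\}$ has measure at most $C(\epsilon,f,\sigma)\lambda^{-5/2}$. So $(F_n)$ is uniformly integrable, and $\int F_n\to\sigma^{-2/5}\int|f''|^{2/5}$.
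\end{proof}

\section{Model Misspecification}\label{sec:mis}

We now allow $\theta^*$ to be any vector. For $u\in K$, let $\Omega(u)$ be defined as in Section~\ref{sec:main}, with $u$ as the signal.

\begin{theorem}\label{thm:mis}
For every design and every $\theta^*\in\R^n$,
\[
R(\hat\theta,\theta^*)\le\frac1n\inf_{u\in K}\big\{\|u-\theta^*\|^2+C\,\Omega(u)\big\}.
\]
Under Gaussian noise, for each $u\in K$ and $s>0$, with probability at least $1-e^{-s}$,
\[
\|\hat\theta-\theta^*\|^2\le\|u-\theta^*\|^2+C\,\Omega(u)+16\sigma^2s .
\]
\end{theorem}

For equally spaced points, $\Omega(u)/n$ is bounded by the right side of \eqref{eq:new} evaluated at $u$. Taking $u=\Pi_K\theta^*$ therefore sharpens the misspecified bound of \citet{C16}. The proof rests on the next lemma, which concerns a concave signal.

\begin{lemma}\label{lem:df}
If $\theta^*\in K$, then $\E\ip zh\le C\,\Omega(\theta^*)$.
\end{lemma}

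\begin{proof}
Use the partition from the proof of Theorem~\ref{thm:main}, now with $r=\sigma$, and split off the last index of each interval. By \eqref{eq:count}, this gives at most $C\,\Omega(\theta^*)/\sigma^2$ sets. Each is a single index or an interval $I$ with $\|\omega(\sigma)\|_I<\sigma/8$. It suffices to show that each set contributes at most $C\sigma^2$. For a single index this follows from Theorem~\ref{thm:main}(i) and Cauchy--Schwarz.

Let $I=[a,b]$ satisfy $\|\omega(\sigma)\|_I<\sigma/8$, and use the notation of Lemma~\ref{lem:tent} with $r=\sigma$. That lemma and \eqref{eq:omega} give
\[
\min\{\tau/2,\sigma\}\le2\|\omega(2\sigma)\|_I<\sigma/2,
\]
so $\tau<\sigma$. Lemma~\ref{lem:sparse}, applied to the functionals $s_j$, gives $\E s_j(\hat\theta)^2\le C\bar s_j^{\,2}$. Split $I$ into an initial part $I'$, on which $T=\bar s_1(x-x_a)$, and a final part, on which $T=\bar s_2(x_b-x)$. From $0\le c_{\hat\theta}\le T_{\hat\theta}$ we get $\E\|c_{\hat\theta}\|^2\le C\tau^2$.

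The ratio $(c_{\hat\theta})_i/(x_i-x_a)$ is nonincreasing in $i>a$ and lies in $[0,s_1(\hat\theta)]$. Summation by parts gives
\[
\Big|\sum_{i\in I'}z_i(c_{\hat\theta})_i\Big|\le s_1(\hat\theta)\max_{j\in I'}\Big|\sum_{i=a}^jz_i(x_i-x_a)\Big| .
\]
By Cauchy--Schwarz and Doob's inequality, the expectation of the right side is at most $C\sigma\bar s_1\|x-x_a\|_{I'}\le C\sigma\tau$. The final part is symmetric, so $\E|\ip z{c_{\hat\theta}}|\le C\sigma^2$.

On $I$ we have $h=\ell+c_{\hat\theta}-c_{\theta^*}$, where $\ell=\ell_{\hat\theta}-\ell_{\theta^*}$ is affine. Here $\E\ip z{c_{\theta^*}}=0$, and
\[
\ip z\ell\le\|P_Iz\|\big(\|h\|_I+\|c_{\hat\theta}\|+\tau\big).
\]
The last expression has expectation at most $C\sigma^2$, because $\E\|P_Iz\|^2\le2\sigma^2$ and $\E\|h\|_I^2\le C\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
As in \citet{B18}, we start from \eqref{eq:proj}. For $u\in K$ it gives
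\[
\|\hat\theta-\theta^*\|^2-\|u-\theta^*\|^2\le2\ip z{\hat\theta-u}-\|\hat\theta-u\|^2\le H(z):=\max_{g\in K}\big\{2\ip z{g-u}-\|g-u\|^2\big\}.
\]
The maximum is attained at $g-u=h_u:=\Pi_K(u+z)-u$, which is the error of the LSE when the signal is $u$. So $\E H(z)\le2\E\ip z{h_u}\le C\,\Omega(u)$ by Lemma~\ref{lem:df}. This proves the first claim.

By \eqref{eq:proj}, $\|h_u\|^2\le\ip z{h_u}$, and hence $\|h_u\|^2\le H(z)$. It follows that $H(z)-H(z')\le2\|z-z'\|\sqrt{H(z)}$ for all $z'$. Thus $\sqrt H$ is $2$-Lipschitz, and Gaussian concentration gives the second claim.
\end{proof}

\begin{remark}
For a concave signal and Gaussian noise, $\E\ip zh/\sigma^2$ is the expected number of knots of $\hat\theta$, endpoints included \citep{MW00}. Since $\|h\|^2\le\ip zh$, Theorem~\ref{thm:main} and Lemma~\ref{lem:df} show that this expected number is $\asymp\Omega(\theta^*)/\sigma^2$.
\end{remark}

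\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{lemma}{0}

The following example uses geometrically shrinking gaps to imitate isotonic regression, a device of \citet{B18}.

\begin{lemma}\label{lem:counter}
For every $\eta>0$ there are a design and an index $i$ such that, for $\theta^*=0$ and Gaussian noise, $\E\hat\theta_i^2\le\eta\,\omega_i(\sigma)^2$.
\end{lemma}

\begin{proof}
Let $n=N+m+1$ and $i=N+2$. Let the successive gaps of the design be $1$, then $\epsilon^{m+1}$ repeated $N-1$ times, then $\epsilon,\epsilon^2,\dots,\epsilon^m$. We claim that, as $\epsilon\to0$, the cone $K$ converges to
\[
K^0=\{\theta:\theta_2=\dots=\theta_{N+1}\ge\theta_{N+2}\ge\dots\ge\theta_n\}.
\]
Indeed, for bounded $\theta\in K$ all slopes are at most $O(1)$, and the slopes inside $[2,N+1]$ are at least $-O(1/\epsilon)$. So all limit points lie in $K^0$. Conversely, take an element of $K^0$ with strict inequalities, and change its slopes inside $[2,N+1]$ to equal its first slope. This moves it by $o(1)$ and makes it concave for small $\epsilon$. Such elements are dense in $K^0$, which proves the claim.

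Consequently $\Pi_Kz\to\Pi_{K^0}z$ for every $z$, and also in $L^2$ by dominated convergence. Since $-\sigma m^{-1/2}\one_{[i,n]}\in K^0$, we have $\liminf_{\epsilon\to0}\omega_i(\sigma)^2\ge\sigma^2/m$.

Put $Z=z_2+\dots+z_{N+1}$ and $Z_k=z_i+\dots+z_{i+k-1}$. The min--max formula for monotone regression \citep{RWD88} gives
\[
(\Pi_{K^0}z)_i=\min\Big\{\max_{k\le m}\frac{Z_k}k,\ \max_{k\le m}\frac{Z+Z_k}{N+k}\Big\}.
\]
As $N\to\infty$, the second moment of this variable converges to that of $\min\{\max_kZ_k/k,\,0\}$. The latter variable is at most $|Z_m|/m$ in absolute value, and it vanishes unless $Z_1,\dots,Z_m$ are all negative. The probability of that event tends to zero as $m\to\infty$. By Cauchy--Schwarz, the limiting second moment is $o(\sigma^2/m)$. Choose $m$ large, then $N$ large, then $\epsilon$ small.
\end{proof}

\end{document}
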